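\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,proof}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Skip}{\mathsf{skip}}
\newcommand{\If}[3]{\mathsf{if}~#1~\mathsf{then}~#2~\mathsf{else}~#3}
\newcommand{\While}[2]{\mathsf{while}~#1~\mathsf{do}~#2}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\delay}{\mathsf{delay}}
\newcommand{\hd}{\mathit{hd}\,}
\newcommand{\run}{\mathit{run}}
\newcommand{\sg}[1]{\langle #1\rangle}
\newcommand{\db}[1]{\langle #1\rangle^2}
\newcommand{\chop}{\mathbin{\ast\ast}}
\newcommand{\To}{\Rightarrow}
\newcommand{\Tos}{\stackrel{*}{\Rightarrow}}
\newcommand{\eqv}{\Leftrightarrow}
\newcommand{\hoare}[3]{\{#1\}~#2~\{#3\}}

\title{A Short Soundness and Completeness Proof for the\\
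Coinductive Trace-Based Hoare Logic of While}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nakata and Uustalu introduced a Hoare logic for While whose postconditions
describe possibly infinite traces, and proved constructively that it is sound
and complete. Their completeness proof builds an invariant of reachable states
for each loop, simultaneously with a strongest postcondition. We give a simpler
proof of the same theorem, in which no invariant has to be built. It rests on
one fact about assertions: the postcondition in the while-rule is the greatest
solution of the recurrence that unfolds a loop once. The logic is sound because
this postcondition contains every solution, and complete because it is itself a
solution. The proof is self-contained and constructive. It also shows that every
valid triple has a derivation in which all loop invariants, and all intermediate
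conditions of sequences, are $\true$.
\end{abstract}

\section{Introduction}

The difficult part of a completeness proof for a Hoare logic is usually the
loop invariant. In a state-based logic, the conclusion of the while-rule reports
only that the invariant holds and the guard fails. Whatever we wish to know about
the loop must therefore be put into the invariant.

Nakata and Uustalu \cite{NU10,NU15} designed a Hoare logic that also covers
nonterminating runs. In a triple $\hoare{U}{s}{P}$ of this logic, $U$ is a
predicate on states and $P$ is a predicate on possibly infinite traces. Their
main theorem says that the triple is derivable if and only if $P$ holds of every
trace that $s$ produces, in their coinductive big-step semantics \cite{NU09},
from a state satisfying $U$. The theorem is constructive, so its proof never asks
whether a run terminates. For completeness, they take as the invariant the set of
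states in which the guard can be tested. This set depends on the strongest
postcondition of the loop body, and strongest postconditions depend on
invariants. The two are defined together, by induction-recursion, and their
properties are developed in a series of lemmas.

In this paper, we prove the theorem without this construction. The trace-based
while-rule passes the entire postcondition of the body on to the conclusion. This
postcondition can record the state in which an iteration starts, and the
connectives force that state to be the one in which the previous iteration ended.
Nothing is left for the invariant to say, and $\true$ will do.

To turn this remark into a proof, we characterize the postcondition of the
while-rule as a greatest solution of a recurrence (Lemma~\ref{lem:loop}). The
lemma mentions neither statements nor evaluation, and it serves both directions
of the theorem. The traces of a loop form the greatest solution of a recurrence
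of the same shape. Soundness and completeness then follow by two short
inductions that contain no coinductive argument.

Section~\ref{sec:sem} recalls the semantics. Section~\ref{sec:hoare} presents the
logic and proves the theorem (Propositions~\ref{prop:sound}
and~\ref{prop:complete}). We compare the proof with the original one in
Section~\ref{sec:compare}, review other work in Section~\ref{sec:related} and sum
up in Section~\ref{sec:concl}.

The semantics, the assertions and the inference rules are those of \cite{NU15},
and the metalogic is again constructive. Every fact needed for the theorem is
proved below. The proofs have not been checked in a proof assistant.

\section{Big-step semantics}\label{sec:sem}

A state $\sigma$ maps variables to integers. Traces, for which we write
$\tau,\rho,\pi$, are generated coinductively by the constructors $\sg{\sigma}$
and $\sigma::\tau$. In both cases the first state, given by the function
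$\mathit{hd}$, is $\sigma$. Bisimilarity of traces is defined by
\[
\infer={\sg{\sigma}\approx\sg{\sigma}}{}
\qquad
\infer={\sigma::\tau\approx\sigma::\tau'}{\tau\approx\tau'}
\]
Double lines indicate a coinductive definition. We use two principles for such
definitions. \emph{Inversion} says that a judgement that holds is the conclusion
of a rule instance whose premises and side conditions hold. Call a family of
judgements \emph{consistent} if each member is the conclusion of a rule instance
whose side conditions hold and each of whose premises holds or is a member.
\emph{Coinduction} says that all members of a consistent family hold.

The statements of While are
\[
s ::= x:=e \mid \Skip \mid s_0;s_1 \mid \If{e}{s_t}{s_f} \mid \While{e}{s_t}.
\]
We write $\llbracket e\rrbracket\sigma$ for the value of the expression $e$ in
$\sigma$, and $\sigma\models e$ when this value counts as true.
Figure~\ref{fig:sem} defines two relations simultaneously. Evaluation
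$(s,\sigma)\To\tau$ says that $s$ produces $\tau$ from $\sigma$. Extended
evaluation $(s,\rho)\Tos\tau$ says that $\tau$ copies $\rho$ and, should $\rho$
end, continues with a run of $s$.

\begin{figure}[ht]
\[
\begin{array}{c}
\infer={(x:=e,\sigma)\To\sigma::\sg{\sigma[x\mapsto\llbracket e\rrbracket\sigma]}}{}
\qquad
\infer={(\Skip,\sigma)\To\sg{\sigma}}{}
\qquad
\infer={(s_0;s_1,\sigma)\To\tau}{(s_0,\sigma)\To\rho & (s_1,\rho)\Tos\tau}
\\[2ex]
\infer={(\If{e}{s_t}{s_f},\sigma)\To\tau}
  {\sigma\models e & (s_t,\sigma::\sg{\sigma})\Tos\tau}
\qquad
\infer={(\If{e}{s_t}{s_f},\sigma)\To\tau}
  {\sigma\not\models e & (s_f,\sigma::\sg{\sigma})\Tos\tau}
\\[2ex]
\infer={(\While{e}{s_t},\sigma)\To\tau}
  {\sigma\models e & (s_t,\sigma::\sg{\sigma})\Tos\rho
   & (\While{e}{s_t},\rho)\Tos\tau}
\quad
\infer={(\While{e}{s_t},\sigma)\To\sigma::\sg{\sigma}}{\sigma\not\models e}
\\[2ex]
\infer={(s,\sg{\sigma})\Tos\tau}{(s,\sigma)\To\tau}
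\qquad
\infer={(s,\sigma::\rho)\Tos\sigma::\tau}{(s,\rho)\Tos\tau}
\end{array}
\]
\caption{Evaluation and extended evaluation}\label{fig:sem}
\end{figure}

\begin{lem}\label{lem:bisim}
Evaluation and extended evaluation are invariant under bisimilarity.
\end{lem}
\begin{proof}
Call a judgement a variant of another if it arises by replacing traces with
bisimilar ones. In the conclusion of each rule, the trace arguments are
constructor patterns and no trace variable is repeated. Bisimilar traces match
the same patterns, with the same states and with bisimilar values for the trace
variables. So a variant of the conclusion follows by the same rule from variants
of the premises. Hence the variants of the judgements that hold form a consistent
family.
\end{proof}

\begin{lem}\label{lem:hd}
For any $s$, $\sigma$ and $\tau$, if $(s,\sigma)\To\tau$, then $\hd\tau=\sigma$.
\end{lem}
\begin{proof}
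By induction on $s$ and inversion. For assignment, $\Skip$ and a loop whose guard
is false, the claim is visible in the conclusion of the rule. Next,
$(s',\sigma::\rho)\Tos\pi$ forces $\pi$ to have the form $\sigma::\pi'$. One use
of this observation settles each if-rule, and two uses settle the other
while-rule. For $s_0;s_1$, we have $(s_0,\sigma)\To\rho$ and $(s_1,\rho)\Tos\tau$,
where $\hd\rho=\sigma$ by the induction hypothesis for $s_0$. If
$\rho=\sigma::\rho'$, the observation applies. If $\rho=\sg{\sigma}$, then
$(s_1,\sigma)\To\tau$ and we use the induction hypothesis for $s_1$.
\end{proof}

\section{Hoare logic}\label{sec:hoare}

\subsection{Assertions}

State predicates $U,V,I$ are arbitrary predicates on states, not necessarily
decidable. Trace predicates $P,Q,R,X,\ldots$ are arbitrary \emph{setoid}
predicates on traces, that is, predicates invariant under bisimilarity. The
logical connectives and quantifiers act pointwise. We write $\models$ both for
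satisfaction, as in $\tau\models P$, and for entailment, as in $P\models Q$.
Mutual entailment is written $\eqv$.

A state predicate $U$ gives rise to three trace predicates. With $\sigma$ ranging
over the states that satisfy $U$,
\begin{itemize}
\item $\sg{U}$ holds of the traces $\sg{\sigma}$,
\item $\db{U}$ holds of the traces $\sigma::\sg{\sigma}$,
\item $U[x\mapsto e]$ holds of the traces
  $\sigma::\sg{\sigma[x\mapsto\llbracket e\rrbracket\sigma]}$.
\end{itemize}
The relation $\tau\models_\rho Q$ says that $\tau$ copies $\rho$ and, should
$\rho$ end, satisfies $Q$ from that point on:
\[
\infer=[\nil]{\tau\models_{\sg{\sigma}}Q}{\hd\tau=\sigma & \tau\models Q}
\qquad\qquad
\infer=[\delay]{\sigma::\tau\models_{\sigma::\rho}Q}{\tau\models_\rho Q}
\]
The \emph{chop} $P\chop Q$ holds of $\tau$ if $\tau\models_\rho Q$ for some
$\rho\models P$. We let chop associate to the right. The \emph{iteration}
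$P^\dagger$ is defined coinductively, as the greatest $X$ such that
$X\models\sg{\true}\vee(P\chop X)$. Its inversion and coinduction principles are
\begin{gather}
P^\dagger\models\sg{\true}\vee(P\chop P^\dagger),\label{eq:unfold}\\
\text{if } X\models\sg{\true}\vee(P\chop X),\text{ then } X\models P^\dagger.
\label{eq:coind}
\end{gather}

By inversion, $\tau\models_\rho Q$ implies $\hd\tau=\hd\rho$. The rules $\nil$
and $\delay$ and their inversions also give
\begin{align}
\tau\models\sg{U}\chop P &\quad\text{iff}\quad
  \hd\tau\models U \text{ and } \tau\models P,\label{eq:sg}\\
\tau\models\db{U}\chop P &\quad\text{iff}\quad
  \tau=\sigma::\tau' \text{ for some }\sigma\models U\text{ and }
  \tau'\models P\text{ with }\hd\tau'=\sigma.\label{eq:db}
\end{align}

\begin{lem}\label{lem:wf}
Chop and iteration are monotone, and all the connectives yield setoid predicates.
\end{lem}
\begin{proof}
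Chop is monotone on the left by definition. If $Q\models Q'$, then the judgements
$\tau\models_\rho Q'$ for which $\tau\models_\rho Q$ form a consistent family,
since $Q$ matters only in a side condition of $\nil$. So chop is monotone on the
right. If $P\models P'$, then $P^\dagger\models\sg{\true}\vee(P'\chop P^\dagger)$
by \eqref{eq:unfold}, so $P^\dagger\models(P')^\dagger$ by \eqref{eq:coind}.

For the second claim, only chop and iteration need an argument. When $Q$ is a
setoid predicate, the proof of Lemma~\ref{lem:bisim} applies to the rules $\nil$
and $\delay$. So $\tau\models_\rho Q$ is invariant under bisimilarity in $\tau$
and $\rho$, which settles chop. Let $X$ be the closure of $P^\dagger$ under
bisimilarity. The setoid predicate $\sg{\true}\vee(P\chop X)$ is entailed by
$P^\dagger$, hence by $X$. Thus $X\models P^\dagger$ by \eqref{eq:coind}.
\end{proof}

From here on we identify bisimilar traces and use monotonicity without comment.
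We need three laws of chop.

\begin{lem}\label{lem:chop}
For any $P$, $Q$, $R$, $Z$, $I$ and $V$, the following hold.
\begin{enumerate}
\item[(1)] $(P\chop Q)\chop R\models P\chop(Q\chop R)$.
\item[(2)] $P\chop(\db{I}\chop R)\models(P\chop\db{I})\chop R$.
\item[(3)] Suppose that every trace satisfying $Z$ either satisfies $\sg{V}$ or
  has the form $\sigma::\tau'$ with $\tau'\models Z$. Then
  $P\wedge Z\models P\chop\sg{V}$. In particular, $P\models P\chop\sg{\true}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) It suffices to show that $\tau\models_\rho Q\chop R$ whenever there is $\pi$
with $\pi\models_\rho Q$ and $\tau\models_\pi R$. We use coinduction. If
$\rho=\sg{\sigma}$, then $\pi\models Q$ and $\hd\tau=\hd\pi=\sigma$. So
$\tau\models Q\chop R$ and $\nil$ applies. If $\rho=\sigma::\rho'$, then
$\pi=\sigma::\pi'$ and $\tau=\sigma::\tau'$ with $\pi'\models_{\rho'}Q$ and
$\tau'\models_{\pi'}R$. So $\delay$ applies, with its premise in the family.

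(2) Let $\rho^+$ be $\rho$ with its last state, if any, repeated. Corecursively,
$\sg{\sigma}^+=\sigma::\sg{\sigma}$ and $(\sigma::\rho)^+=\sigma::\rho^+$. It
suffices to show that $\tau\models_\rho\db{I}\chop R$ implies
\[
\rho^+\models_\rho\db{I}\qquad\text{and}\qquad\tau\models_{\rho^+}R.
\]
Each claim is proved by coinduction, with the same case analysis. If
$\rho=\sg{\sigma}$, then \eqref{eq:db} gives $\sigma\models I$ and
$\tau=\sigma::\tau'$ with $\hd\tau'=\sigma$ and $\tau'\models R$. The first claim
follows by $\nil$, the second by $\nil$ and $\delay$. If $\rho=\sigma::\rho'$,
then $\tau=\sigma::\tau'$ with $\tau'\models_{\rho'}\db{I}\chop R$. Each claim
follows by $\delay$ from the same claim for $\rho'$ and $\tau'$.

(3) The judgements $\tau\models_\tau\sg{V}$ with $\tau\models Z$ form a
consistent family: $\nil$ applies in the first case of the hypothesis and
$\delay$ in the second. So a trace satisfying $P\wedge Z$ is its own witness for
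$P\chop\sg{V}$. For the last claim, take $Z=\true$ and $V=\true$.
\end{proof}

We come to the central lemma. Its recurrence describes one unfolding of a loop:
make a test, then either stop, or run the body and start again.

\begin{lem}[Loop lemma]\label{lem:loop}
For any $I$, $V$ and $P$, the predicate
$L=\db{I}\chop(P\chop\db{I})^\dagger\chop\sg{V}$ is the greatest solution $X$ of
\begin{equation}\label{eq:rec}
X\models\db{I}\chop\bigl(\sg{V}\vee(P\chop X)\bigr).
\end{equation}
That is, $L$ is a solution and every solution entails $L$.
\end{lem}
\begin{proof}
Put $A=P\chop\db{I}$ and $K=A^\dagger\chop\sg{V}$, so that $L=\db{I}\chop K$. By
its definition, chop distributes over a disjunction in its left argument. Hence
\begin{align*}
K &\models(\sg{\true}\chop\sg{V})\vee\bigl((A\chop A^\dagger)\chop\sg{V}\bigr)
   &&\text{by \eqref{eq:unfold}}\\
  &\models\sg{V}\vee(A\chop K)
   &&\text{by \eqref{eq:sg} and Lemma~\ref{lem:chop}(1)}\\
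  &\models\sg{V}\vee(P\chop L)
   &&\text{by Lemma~\ref{lem:chop}(1).}
\end{align*}
Prefixing $\db{I}$ to both sides shows that $L$ is a solution.

Let $X$ be any solution and put $Y=\sg{V}\vee(P\chop X)$. Then
$X\models\db{I}\chop Y$, so it is enough to prove $Y\models K$. By
Lemma~\ref{lem:chop}(2),
\[
Y\;\models\;\sg{\true}\vee\bigl(P\chop(\db{I}\chop Y)\bigr)
 \;\models\;\sg{\true}\vee(A\chop Y),
\]
whence $Y\models A^\dagger$ by \eqref{eq:coind}. It remains to append $\sg{V}$.
Put $Z=\sg{V}\vee(\true\chop X)$, so that $Y\models Z$. For a trace
$\tau\models Z$ there are three possibilities.
\begin{itemize}
\item $\tau\models\sg{V}$.
\item $\tau\models_{\sg{\sigma}}X$. Then $\tau\models X$, so by \eqref{eq:db} we
  have $\tau=\sigma::\tau'$ with $\tau'\models Y$. Hence $\tau'\models Z$.
\item $\tau\models_{\sigma::\rho}X$. Then $\tau=\sigma::\tau'$ with
  $\tau'\models_\rho X$. Hence $\tau'\models Z$.
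\end{itemize}
So Lemma~\ref{lem:chop}(3) applies, and $Y\models A^\dagger\wedge Z\models K$.
\end{proof}

\subsection{Inference rules}

Derivability of triples is defined inductively by the rules in
Figure~\ref{fig:hoare}. A triple $\hoare{U}{s}{P}$ is \emph{valid} if, for all
$\sigma$ and $\tau$, the conditions $\sigma\models U$ and $(s,\sigma)\To\tau$
imply $\tau\models P$.

\begin{figure}[ht]
\[
\begin{array}{c}
\infer{\hoare{U}{x:=e}{U[x\mapsto e]}}{}
\qquad
\infer{\hoare{U}{\Skip}{\sg{U}}}{}
\qquad
\infer{\hoare{U}{s_0;s_1}{P\chop Q}}
  {\hoare{U}{s_0}{P\chop\sg{V}} & \hoare{V}{s_1}{Q}}
\\[2ex]
\infer{\hoare{U}{\If{e}{s_t}{s_f}}{\db{U}\chop P}}
  {\hoare{e\wedge U}{s_t}{P} & \hoare{\neg e\wedge U}{s_f}{P}}
\\[2ex]
\infer{\hoare{U}{\While{e}{s_t}}{\db{U}\chop(P\chop\db{I})^\dagger\chop\sg{\neg e}}}
  {U\models I & \hoare{e\wedge I}{s_t}{P\chop\sg{I}}}
\\[2ex]
\infer{\hoare{U}{s}{P}}{U\models U' & \hoare{U'}{s}{P'} & P'\models P}
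\qquad
\infer{\hoare{\exists z.\,U}{s}{\exists z.\,P}}{\forall z.\,\hoare{U}{s}{P}}
\end{array}
\]
\caption{The trace-based Hoare logic}\label{fig:hoare}
\end{figure}

The bracketing of the postcondition in the while-rule makes no difference. By
\eqref{eq:db}, both $(\db{U}\chop Q)\chop R$ and $\db{U}\chop(Q\chop R)$ hold
exactly of the traces $\sigma::\tau'$ such that $\sigma\models U$,
$\hd\tau'=\sigma$ and $\tau'\models_\rho R$ for some $\rho\models Q$.

\subsection{Runs as assertions}

Let $\run(s,U)$ hold of $\tau$ if $(s,\sigma)\To\tau$ for some $\sigma\models U$,
and abbreviate $\run(s,\true)$ to $\run(s)$. These are setoid predicates by
Lemma~\ref{lem:bisim}. Validity of $\hoare{U}{s}{P}$ is just the entailment
$\run(s,U)\models P$. Lemma~\ref{lem:hd} and \eqref{eq:sg} give
\begin{equation}\label{eq:restrict}
\run(s,U)\eqv\sg{U}\chop\run(s).
\end{equation}
We now transcribe the rules of the semantics into facts about $\run$.

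\begin{lem}\label{lem:ext}
For any $s$, $\rho$ and $\tau$, we have $(s,\rho)\Tos\tau$ iff
$\tau\models_\rho\run(s)$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:hd}, $(s,\sigma)\To\tau$ holds iff $\hd\tau=\sigma$ and
$\tau\models\run(s)$. Thus the two rules for $(s,\rho)\Tos\tau$ are the rules
$\nil$ and $\delay$ for $Q=\run(s)$. By inversion, each of the two relations is
consistent for the rules of the other, and both implications follow by
coinduction.
\end{proof}

\begin{lem}\label{lem:run}
Write $w$ for $\While{e}{s_t}$. For any $U$ and $X$, the following hold.
\begin{enumerate}
\item[(1)] $\run(x:=e,U)\eqv U[x\mapsto e]$ and $\run(\Skip,U)\eqv\sg{U}$.
\item[(2)] $\run(s_0;s_1,U)\eqv\run(s_0,U)\chop\run(s_1)$.
\item[(3)] $\run(\If{e}{s_t}{s_f},U)\eqv
  \db{U}\chop\bigl(\run(s_t,e\wedge U)\vee\run(s_f,\neg e\wedge U)\bigr)$.
\item[(4)] $\run(w,U)\models
  \db{U}\chop\bigl(\sg{\neg e}\vee(\run(s_t,e\wedge U)\chop\run(w))\bigr)$.
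\item[(5)] If
  $X\models\db{\true}\chop\bigl(\sg{\neg e}\vee(\run(s_t,e)\chop X)\bigr)$, then
  $X\models\run(w)$.
\end{enumerate}
\end{lem}
\begin{proof}
Item (1) restates the rules for assignment and $\Skip$. By Lemma~\ref{lem:ext},
item (2) restates the rule for sequence. For the other items, note that the rules
of extended evaluation give
\begin{equation}\label{eq:test}
(s,\sigma::\sg{\sigma})\Tos\pi\quad\text{iff}\quad
\pi=\sigma::\rho\text{ for some }\rho\text{ with }(s,\sigma)\To\rho.
\end{equation}

(3) By \eqref{eq:test}, the left side holds exactly of the traces $\sigma::\rho$
such that $\sigma\models U$ and either $\sigma\models e$ and
$(s_t,\sigma)\To\rho$, or $\sigma\not\models e$ and $(s_f,\sigma)\To\rho$. By
\eqref{eq:db} and Lemma~\ref{lem:hd}, so does the right side.

(4) Let $\sigma\models U$ and invert $(w,\sigma)\To\tau$. In the case
$\sigma\not\models e$, we have $\tau=\sigma::\tau'$ with
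$\tau'=\sg{\sigma}\models\sg{\neg e}$. In the case $\sigma\models e$,
\eqref{eq:test} yields $\rho$ with $(s_t,\sigma)\To\rho$ and
$(w,\sigma::\rho)\Tos\tau$. Then $\rho\models\run(s_t,e\wedge U)$ and, by
Lemma~\ref{lem:ext}, $\tau=\sigma::\tau'$ with $\tau'\models_\rho\run(w)$. In
both cases $\hd\tau'=\sigma$, so \eqref{eq:db} applies.

(5) It suffices to show that the following judgements form a family that is
consistent for Figure~\ref{fig:sem}:
\[
\text{(a) }\ (w,\hd\tau)\To\tau\ \text{ for }\tau\models X,
\qquad\qquad
\text{(b) }\ (w,\rho)\Tos\tau\ \text{ for }\tau\models_\rho X.
\]
A judgement of kind (b) follows from one of kind (a) if $\rho$ is a singleton,
and from one of kind (b) otherwise. For kind (a), the hypothesis and
\eqref{eq:db} give $\tau=\sigma::\tau'$ with $\hd\tau'=\sigma$, and leave two
cases. If $\tau'\models\sg{\neg e}$, then $\tau=\sigma::\sg{\sigma}$ and the rule
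for a false guard applies. In the other case, $\tau'\models_\rho X$ for some
$\rho\models\run(s_t,e)$. As $\hd\rho=\sigma$, Lemma~\ref{lem:hd} gives
$\sigma\models e$ and $(s_t,\sigma)\To\rho$. The rule for a true guard applies:
its premise $(s_t,\sigma::\sg{\sigma})\Tos\sigma::\rho$ holds by \eqref{eq:test},
and its premise $(w,\sigma::\rho)\Tos\tau$ is of kind (b) by $\delay$.
\end{proof}

\begin{cor}\label{cor:while}
For any $e$, $s_t$ and $U$,
\[
\run(\While{e}{s_t},U)\eqv
\db{U}\chop(\run(s_t,e)\chop\db{\true})^\dagger\chop\sg{\neg e}.
\]
\end{cor}
\begin{proof}
For $U=\true$, both sides are the greatest solution of \eqref{eq:rec} with
$I=\true$, $V=\neg e$ and $P=\run(s_t,e)$: the left by Lemma~\ref{lem:run}(4)
and (5), the right by Lemma~\ref{lem:loop}. By \eqref{eq:restrict} and
\eqref{eq:db}, passing to a general $U$ restricts both sides to the traces whose
first state satisfies $U$.
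\end{proof}

\subsection{Soundness}

\begin{prop}[Soundness]\label{prop:sound}
Every derivable triple $\hoare{U}{s}{P}$ is valid.
\end{prop}
\begin{proof}
Lemma~\ref{lem:chop}(1) and \eqref{eq:restrict} give, for any $R$, $V$ and $s'$,
\begin{equation}\label{eq:cut}
(R\chop\sg{V})\chop\run(s')\models R\chop\run(s',V).
\end{equation}
We prove $\run(s,U)\models P$ by induction on the derivation. In each case,
predicates are named as in Figure~\ref{fig:hoare}.
\begin{itemize}
\item Assignment and $\Skip$: This is Lemma~\ref{lem:run}(1).

\item Sequence: By Lemma~\ref{lem:run}(2), the first induction hypothesis,
\eqref{eq:cut} and the second induction hypothesis,
\[
\run(s_0;s_1,U)\models(P\chop\sg{V})\chop\run(s_1)
\models P\chop\run(s_1,V)\models P\chop Q.
\]

\item If: By the induction hypotheses, both disjuncts in Lemma~\ref{lem:run}(3)
entail $P$.

\item While: Let $w=\While{e}{s_t}$. The induction hypothesis is
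$\run(s_t,e\wedge I)\models P\chop\sg{I}$. With Lemma~\ref{lem:run}(4) and
\eqref{eq:cut}, it gives
\[
\run(w,I)\models\db{I}\chop\bigl(\sg{\neg e}\vee(P\chop\run(w,I))\bigr).
\]
So $\run(w,I)$ solves \eqref{eq:rec} for $V=\neg e$. From $U\models I$ and
Lemma~\ref{lem:loop} we get
\[
\run(w,U)\models\run(w,I)\models
\db{I}\chop(P\chop\db{I})^\dagger\chop\sg{\neg e}.
\]
A trace satisfying $\run(w,U)$ starts in a state satisfying $U$. By
\eqref{eq:db}, we may therefore replace the leading $\db{I}$ by $\db{U}$.

\item Consequence: We have $\run(s,U)\models\run(s,U')\models P'\models P$.

\item Existential quantification: We have
$\run(s,\exists z.\,U)\eqv\exists z.\,\run(s,U)\models\exists z.\,P$.\qedhere
\end{itemize}
\end{proof}

\subsection{Completeness}

\begin{lem}\label{lem:derive}
For any $s$ and $U$, the triple $\hoare{U}{s}{\run(s,U)}$ is derivable.
\end{lem}
\begin{proof}
By induction on $s$, for all $U$ at once. By the consequence rule, it is enough
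to derive a postcondition equivalent to $\run(s,U)$. By the same rule and
Lemma~\ref{lem:chop}(3), we may append $\sg{\true}$ to any derived postcondition.
\begin{itemize}
\item $s=(x:=e)$ or $s=\Skip$: We use the axiom and Lemma~\ref{lem:run}(1).

\item $s=s_0;s_1$: The induction hypotheses give
$\hoare{U}{s_0}{\run(s_0,U)\chop\sg{\true}}$ and $\hoare{\true}{s_1}{\run(s_1)}$.
We apply the sequence rule with $V=\true$ and use Lemma~\ref{lem:run}(2).

\item $s=\If{e}{s_t}{s_f}$: Let
$P=\run(s_t,e\wedge U)\vee\run(s_f,\neg e\wedge U)$. The induction hypotheses and
consequence give $\hoare{e\wedge U}{s_t}{P}$ and $\hoare{\neg e\wedge U}{s_f}{P}$.
We apply the if-rule and use Lemma~\ref{lem:run}(3).

\item $s=\While{e}{s_t}$: The induction hypothesis and consequence give
\[
\hoare{e\wedge\true}{s_t}{\run(s_t,e)\chop\sg{\true}}.
\]
We apply the while-rule with $I=\true$ and use Corollary~\ref{cor:while}.\qedhere
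\end{itemize}
\end{proof}

\begin{prop}[Completeness]\label{prop:complete}
Every valid triple $\hoare{U}{s}{P}$ is derivable.
\end{prop}
\begin{proof}
Validity says that $\run(s,U)\models P$. We apply the consequence rule to the
triple of Lemma~\ref{lem:derive}.
\end{proof}

This finishes the proof of the theorem. The derivations it produces have a
restricted form.

\begin{cor}\label{cor:normal}
Every valid triple $\hoare{U}{s}{P}$ has a derivation without the existential
rule in which $I=\true$ in each use of the while-rule and $V=\true$ in each use
of the sequence rule. Apart from the final postcondition $P$, all its assertions
can be built from $U$, $\true$ and the expressions in $s$ by means of $\neg$,
$\wedge$, $\vee$, $\sg{-}$, $\db{-}$, $-[x\mapsto e]$, chop and iteration.
\end{cor}
\begin{proof}
The derivation just constructed has the first property. By recursion on $s'$,
Lemma~\ref{lem:run}(1)--(3) and Corollary~\ref{cor:while} rewrite each
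$\run(s',U')$ occurring in it into an equivalent assertion of the stated form.
Making these replacements throughout preserves all rule instances.
\end{proof}

The total-correctness form of the theorem follows as in \cite{NU15}. For this
corollary alone we use an outside result, the totality and determinism of
evaluation \cite{NU09}: for any $s$ and $\sigma$ there is $\tau$ with
$(s,\sigma)\To\tau$, and any two such traces are bisimilar.

\begin{cor}
A triple $\hoare{U}{s}{P}$ is derivable iff for every $\sigma\models U$ there is
$\tau\models P$ with $(s,\sigma)\To\tau$.
\end{cor}
\begin{proof}
Validity implies the stated condition by totality. The condition implies validity
by determinism, since $P$ is a setoid predicate.
\end{proof}

\section{Relation to the original proof}\label{sec:compare}

The completeness proof in \cite[Section~3.4]{NU15} defines a candidate strongest
postcondition $\mathit{sp}(s,U)$ by recursion on $s$. The clause for sequence uses
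an additional connective $\mathit{Last}$, which collects the final states of
finite traces. The clause for while uses an inductive predicate $\mathit{Inv}$,
whose definition refers back to $\mathit{sp}$. The accompanying Coq development
encodes this induction-recursion impredicatively. Five inductions on statements
then show that $\mathit{sp}(s,U)$ is a setoid predicate, is monotone in $U$,
forces $U$ on the first state, is derivable, and holds only of actual runs. A
further lemma shows that $\mathit{Inv}$ is an invariant.

Our proof has no $\mathit{Last}$, no $\mathit{Inv}$ and no simultaneous
definition of assertions, and it never uses the notion of a finite trace. Two
inductions on statements remain, in Lemmas~\ref{lem:hd} and~\ref{lem:derive}.

The original proof also relates evaluation to iteration twice, by one mutual
coinduction for soundness and another for completeness. Each of them handles
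evaluation, iteration and the invariant together. Here these concerns are
separate. Iteration is dealt with in Lemma~\ref{lem:loop}, by calculation from
three laws of chop. The only coinduction whose family contains two forms of
judgement is in Lemma~\ref{lem:run}(5), which involves neither iteration nor an
invariant.

Some elementary ingredients come from \cite{NU09,NU15}, and we have reproved them
to be self-contained. Lemmas~\ref{lem:bisim}, \ref{lem:hd} and~\ref{lem:wf} are
essentially stated there. Lemma~\ref{lem:chop}(1) is the easy half of their
associativity law, with the same proof, and Lemma~\ref{lem:chop}(3) is a variant
of their lemma on last states. Lemma~\ref{lem:chop}(2) is a special case of the
harder half of associativity. In general that half requires extracting a trace
from a proof. In our case the trace is simply $\rho^+$, which they call
$\mathit{duplast}~\rho$.

An example shows why the trivial invariant loses nothing. For
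$w=\While{\true}{x:=x+1}$ and the precondition $x=0$, the invariant of reachable
states is $x\geq0$. Corollary~\ref{cor:while} instead gives
\[
\run(w,x=0)\eqv
\db{x=0}\chop(\true[x\mapsto x+1]\chop\db{\true})^\dagger\chop\sg{\false}.
\]
The repeated factor allows an iteration that starts with $x=-5$. The whole
assertion excludes it, because the first iteration starts with $x=0$ and each
later one starts where its predecessor stopped. Nakata and Uustalu themselves
choose the invariant $\true$ for this loop and for one other
\cite[Sections~5.1 and~5.2]{NU15}. Corollary~\ref{cor:normal} says that the choice
is always available. Stronger invariants remain useful in practice, since they
can make the final entailment easier to prove.

\section{Related work}\label{sec:related}

The logic and the theorem are due to Nakata and Uustalu \cite{NU10,NU15}, and we
know of no other proof of the theorem. Their chop is a constructive version of
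the chop of interval temporal logic \cite{Mos85}. Proving completeness by
deriving one strongest triple and then weakening it goes back to Cook
\cite{Cook78} and to Gorelick's most general formulas \cite{Gor75}.

The work closest to ours in method is that of Gurov and H\"ahnle \cite{GH25}.
They assign to each recursive program a strongest trace formula, built with chop
and least fixed points, that denotes exactly its terminating traces, and they
give a sound and relatively complete calculus whose sequence rule needs no
intermediate condition. Lemma~\ref{lem:run}(1)--(3) and
Corollary~\ref{cor:while} play the part of their strongest trace formula. They
treat finite traces, leaving infinite runs to future work, and their logic has a
general fixed-point binder. In the present setting traces may be infinite,
finiteness cannot be decided, and the while-rule prescribes a particular
iteration. The loop lemma deals with these points.

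Ernst \cite{Ernst20} shows in a state-based setting that loop summaries give a
complete method without the help of invariants. Ernst, Knapp and Murray
\cite{EKM22} observe that, for traces of events, merely repeating a specification
of the loop body cannot capture dependencies between iterations. This marks a
limit of our argument, which needs traces to record whole states.

The loop lemma follows a familiar pattern from the algebra of loops, as developed
for instance by Back and von Wright \cite{BW99}: an iteration followed by an exit
solves a linear recurrence, and a factor can be moved from one end of an
iteration to the other. Our part is to verify the instance needed here,
constructively, for coinductive chop. The passage from the simultaneous
definition of Figure~\ref{fig:sem} to a single recurrence is in the spirit of
Beki\'c's treatment of simultaneous fixed points \cite{Bek84}.

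\section{Conclusions}\label{sec:concl}

We have derived the soundness and completeness of the trace-based Hoare logic of
While from one description of the loop postcondition as a greatest solution. With
the invariant $\true$, the while-rule turns the exact set of traces of the body
into the exact set of traces of the loop. Completeness therefore needs no
analysis of reachable states and, apart from disjunction, no connective beyond
those that the rules already use.

\end{document}
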